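# Critical Exponents of the Disorder Induced Depinning Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The depinning of a directed polymer from a columnar pin is studied at zero temperature, in any dimension, for random potentials with long range transverse correlations (Hurst parameter $0<H<1/2$). The transition is proved to be continuous and of finite order. At threshold, the wandering and energy exponents equal their bulk values $\zeta$ and $\theta$ exactly. Near the random field limit $\theta\to1$, the liberation exponent is found to be $\nu_\parallel=1/(1-\theta)$, up to a positive correction $\exp[-\Theta((1-\theta)^{-3/2})]$. For these potentials this answers the question of Hwa and Nattermann whether their leading order exponents are exact. The critical $\zeta$ and $\theta$ are, while $\nu_\parallel=1/|\epsilon|$ in general is not.

## I. INTRODUCTION

An elastic line in a random medium models a flux line in a dirty superconductor, or a domain wall in a planar random magnet. Over a length $n$, impurities make the line wander by $n^\zeta$ and its energy fluctuate by $n^\theta$, with $\theta=2\zeta-1$. A columnar pin of strength $u$ opposes the wandering. When a finite strength $u_c$ is needed to bind the line, the localization length along the pin is expected to diverge as $l_\parallel\sim(u-u_c)^{-\nu_\parallel}$.

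Following Refs. [2,3], Hwa and Nattermann [1] treated this competition by an expansion in $\epsilon=2-(d_\perp+2)\zeta$, where $d_\perp$ is the number of transverse dimensions. They found marginal localization at $\epsilon=0$. For $\epsilon<0$ they found a transition with

$$\zeta_c=\zeta,\qquad \theta_c=\theta,\qquad \nu_\parallel=1/|\epsilon| \tag{1.1}$$

to leading order, values they credit to an earlier conjecture of Kolomeisky and Straley. They asked whether (1.1) holds to all orders, and proposed long range correlated disorder in $1+1$ dimensions as a test. Kinzelbach and Lässig [4] obtained the same leading order and expected corrections. A mean field argument [3,5] gives instead $\nu_\parallel=1/(1-\theta)$, with an unclear range of validity.

Rigorous work has concentrated on the marginal case. In solvable planar models, Basu, Sidoravicius and Sly [6] proved that every weak defect pins, and Sarkar, Sly and Zhang [7] proved that its effect is smaller than any power of its strength. Exponents are known for a solvable polymer next to a wall [8], and bounds are known when the disorder sits only on the defect [9]. For correlated potentials without a defect, Dembin, Elboim and Peled [10] established the bulk exponents, and Otto, Palmieri and Wagner [11] analyzed the random field case. We know of no rigorous result on the exponents of the transition described by (1.1).

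In this paper we obtain such results for the correlated potentials proposed in Ref. [1], with no use of integrability. Section II defines the model and states the theorem. Section III proves it by a renormalization-group analysis, and Sec. IV describes its limits. The estimates needed along the way are proved in two appendices.

## II. MODEL AND SCALING ANALYSIS

A polymer is a sequence $\varphi_r\in\mathbb R^{d_\perp}$, $r\in\mathbb Z$. The potentials $\eta_r$ are independent centered Gaussian fields with

$$\eta_r(0)=0,\qquad \mathbb E[\eta_r(x)-\eta_r(y)]^2=|x-y|^{2H},\qquad 0<H<\tfrac12 .$$

This is the correlated disorder of Ref. [1], Sec. V, with $\rho=H+d_\perp/2$. The *score* (minus the energy) of a path on $[s,t]$ is

$$S(\varphi)=\sum_{r=s+1}^t\Big[\eta_r(\varphi_r)-\tfrac12|\varphi_r-\varphi_{r-1}|^2\Big].$$

Let $X(s,x;t,y)$ be its maximum over paths from $(s,x)$ to $(t,y)$, and put $X(s,t)=X(s,0;t,0)$. A *bridge* is a path that vanishes at both ends.

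The pin adds $u\ge0$ to the score for each *contact*, that is, each $r\in(s,t]$ with $\varphi_r=0$. Let $M(s,t)$ be the maximal pinned score of a bridge, and call a maximizer a *ground state*. An *excursion* is a stretch of length at least 2 between consecutive zeros.

Both $X$ and $M$ are superadditive. Define

$$v_n=\frac{\mathbb EX(0,n)}n,\quad w_n=\frac{\mathbb EM(0,n)}n,\quad F_n=w_n-v_n,\quad F=\lim_{n\to\infty} F_n .$$

The binding energy $F(u)$ is convex, nondecreasing and 1-Lipschitz, with $F(0)=0$. Put $u_c=\sup\{u:F(u)=0\}$. The bulk exponents [10], and two abbreviations, are

$$\zeta=\frac3{4-2H},\quad \theta=2\zeta-1=\tfrac12+H\zeta,\quad \sigma=1-\theta,\quad p=2-H .$$

Confinement on the scale $n$ costs $n^{-\sigma}$ per unit length. We therefore define the running coupling and the localization lengths by

$$g_n=n^\sigma F_n,\qquad l_\parallel=F^{-1/\sigma},\qquad l_\perp=l_\parallel^{\zeta},$$

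with $l_\parallel=\infty$ for $u\le u_c$.

A heuristic argument suggests what happens for small $\sigma$. Each new scale gives the free polymer a gain of order one in the units of $g$. The pinned polymer shares this gain only by making an excursion, which has probability about $e^{-cg^p}$. Hence

$$\frac{dg}{d\ln n}\approx\sigma g-c+O(e^{-cg^p}).$$

The fixed point lies at strong coupling, $g\sim1/\sigma$, and its eigenvalue is exponentially close to $\sigma$. A similar mechanism is familiar from the random field Ising model near two dimensions [12].

Below, "dyadic" means a power of 2. Constants $C,c>0$ depend only on $d_\perp$ and on a fixed lower bound $H_0>0$ for $H$. Constants $C_H,c_H$ may also depend on $H$. None depends on $u$ or on any length.

**Theorem.** *Let $d_\perp\ge1$ and $0<H<1/2$.*

*(i) We have $0<u_c<\infty$, and there are exponents $1<\beta_1\le\beta_2<\infty$ such that*

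$$c_H\,\delta^{\beta_2}\le F(u_c+\delta)\le C_H\,\delta^{\beta_1},\qquad 0<\delta\le1 .$$

*(ii) Let $u\le u_c+1$, and let $\varphi$ be a ground state on $[0,n]$. For dyadic $n$ with $C\le n\le l_\parallel$,*

$$c_Hn^\zeta\le \mathbb E\max_r|\varphi_r|\le Cn^\zeta,\qquad c_Hn^{2\theta}\le \operatorname{Var}M(0,n)\le Cn^{2\theta}.$$

*If $u>u_c$, then $\mathbb E|\varphi_r|\le C_Hl_\perp$ for all $n$ and $r$. Moreover, $r$ lies in an excursion longer than $x\,l_\parallel$ with probability at most $C_H\exp(-c_Hx^{1-2H})$.*

*(iii) If $\sigma$ is sufficiently small, then $c/\sigma\le u_c\le C/\sigma$, and (i) holds with*

$$\beta_1=1+e^{-C\sigma^{-3/2}},\qquad \beta_2=1+e^{-c\sigma^{-3/2}} .$$

Part (ii) gives $\zeta_c=\zeta$ and $\theta_c=\theta$. It also shows that $l_\parallel$ and $l_\perp$ are the geometric localization lengths, so that $\nu_\perp=\zeta\nu_\parallel$.

Let $\nu_\parallel$ denote any limit point of $\ln l_\parallel/\ln(1/\delta)$ as $\delta\to0$. Parts (i) and (iii) give

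$$\frac1{1-\theta}<\nu_\parallel<\infty,\qquad 
\nu_\parallel=\frac{1+\exp[-\Theta((1-\theta)^{-3/2})]}{1-\theta}\quad\text{as }H\to\tfrac12 . \tag{2.1}$$

The mean field value is thus never exact, although it becomes exponentially accurate.

The formula $\nu_\parallel=1/|\epsilon|$ fails whenever $\zeta\ge4/(d_\perp+4)$. This covers all $H$ for $d_\perp\ge2$, and $5/8\le\rho<1$ in $1+1$ dimensions. In the latter case it predicts $\nu_\parallel=(5-2\rho)/(4\rho-1)\to1$ as $\rho\to1$. The true exponent diverges as $(5-2\rho)/(4-4\rho)$.

## III. THE RENORMALIZATION-GROUP ANALYSIS

### A. Formalism

A *block* is a set of integers $(i\ell,(i+1)\ell]$ with $\ell$ dyadic. We use the Orlicz norm

$$\|Z\|_*=\inf\{A>0:\mathbb E\,e^{(|Z|/A)^p}\le2\}.$$

Fix an exponent $\alpha<1/2$ that exceeds $\sigma$ for all $H\ge H_0$. Fix also a smooth function $0\le\chi\le1$ that equals 1 on the unit ball and vanishes outside the ball of radius 2.

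Two standard tools are needed. The first is the statistical tilt symmetry. For a deterministic path $f$, the potential $\eta^f_r(x)=\eta_r(x+f_r)-\eta_r(f_r)$ has the law of $\eta$, and

$$S(\varphi+f;\eta)=S(\varphi;\eta^f)+\sum_r\eta_r(f_r)-\langle\nabla\varphi,\nabla f\rangle-\tfrac12\|\nabla f\|^2 . \tag{3.1}$$

The second is the Cameron–Martin formula. Combined with Hölder's inequality, it gives, for any event $\mathcal B$ and $0<\gamma<1$,

$$\mathbb P(\eta+\psi\in\mathcal B)\le \mathbb P(\mathcal B)^\gamma\exp\Big[\frac{\gamma\,|\psi|^2_{\rm CM}}{2(1-\gamma)}\Big]. \tag{3.2}$$

Here the $\psi_r$ are smooth and compactly supported, and $|\psi|^2_{\rm CM}$ is a constant times $\sum_r\int|\hat\psi_r(k)|^2|k|^{d_\perp+2H}dk$. Dilating $\psi$ by $R$ multiplies this by $R^{-2H}$. If $\psi_r(0)\neq0$ we subtract that constant, which changes no maximizer.

The *deficit* of a bridge on $[s,t]$ is $D(\varphi)=X(s,t)-S(\varphi)$. The deficit of a set of times $\tau=\{\tau_0<\dots<\tau_k\}$ is

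$$D(\tau)=X(\tau_0,\tau_k)-\sum_{i=1}^kX(\tau_{i-1},\tau_i)\ge0 .$$

Suppose that $\tau$ is covered by disjoint blocks $B$, and that $\tau'$ keeps only its first and last point in each. Then

$$D(\tau)=D(\tau')+\sum_BD(\tau\cap B). \tag{3.3}$$

Call $\tau$ *optimal* if $\sum_i[X(\tau_{i-1},\tau_i)+u]=M(\tau_0,\tau_k)$. The zero set of a ground state is optimal, and so is its intersection with any interval.

The following two lemmas are proved in Appendix A.

**Lemma 1.** *Let $n$ be dyadic and let $J$ be an interval of length $n$.*

*(a) Both $v_{2n}-v_n$ and $w_{2n}-w_n$ lie in $[0,Cn^{-\sigma}]$.*

*There is also a variable $\xi_J\ge1$, depending only on the disorder in $J$ and with $\|\xi_J\|_*\le C$, such that for all $s<t$ in $J$:*

*(b) $|X(s,t)-(t-s)v_n|\le\xi_Jn^\theta$ and $|M(s,t)-(t-s)w_n|\le\xi_Jn^\theta$;*

*(c) every bridge on $[s,t]$ satisfies*
$$|\varphi_r-\varphi_{r'}|^2\le Cn\,(|r-r'|/n)^{2\alpha}\,[\xi_Jn^\theta+D(\varphi)].$$

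**Lemma 2.** *There is a dyadic constant $a\ge16$ with the following property. For dyadic $n=am$, let $\mathcal D$ be the event that*

- *$M(s,t)\ge M(s,r)+M(r,t)+n^\theta$ for all $s\in[0,m]$, $r\in[n/2,n/2+m]$ and $t\in[n-m,n]$;*
- *$M(0,n)\ge nw_n+n^\theta$, and every ground state on $[0,n]$ reaches distance $n^\zeta$ from the pin.*

*There is a shift $\psi$, supported on the times $(n/2-m,n/2]$, such that*
$$|\psi|^2_{\rm CM}\le C(1+g_n)^p,\qquad \mathbb P(\eta+\psi\in\mathcal D)\ge1-2^{-25}.$$

### B. Flow of the coupling

The coupling obeys the exact recursion

$$g_{2n}=2^\sigma\big[g_n+n^\sigma(w_{2n}-w_n)-n^\sigma(v_{2n}-v_n)\big]. \tag{3.4}$$

Summing Lemma 1(a) over scales gives

$$|g_n-(n/l_\parallel)^\sigma|\le C/\sigma . \tag{3.5}$$

Since $v_1=0$, it also gives $v_\infty\le C/\sigma$. The straight path shows that $F\ge u-v_\infty$, so $u_c\le C/\sigma$.

At $u=0$ we have $M=X$ and $g_n=0$. Lemma 2 and (3.2) then give $\mathbb P(\mathcal D)\ge c$. By superadditivity, there is a constant $c_0>0$ with

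$$v_{2n}-v_n\ge c_0n^{-\sigma}\qquad(n\ge a). \tag{3.6}$$

The endpoints of an excursion of a ground state satisfy $M(s,t)=X(s,t)+u$. Suppose this equality holds for $s,t\in J$. Lemma 1(b) gives $(t-s)F_n\le u+2\xi_Jn^\theta$, and Lemma 1(a) gives $u=F_1\le F_n+Cn^\theta$. Hence

$$(t-s)\,g_n\le Cn\,\xi_J\qquad\text{if } t-s\ge2 . \tag{3.7}$$

*Proof of (ii).* The upper bounds for $n\le l_\parallel$ follow from Lemma 1(b,c), because excursions of a ground state have zero deficit. For such $n$, (3.5) gives $g_n\le C/\sigma$. Therefore $\mathbb P(\mathcal D)\ge c_H$, which gives both lower bounds.

Now let $u>u_c$, and note that $l_\parallel\ge1$. An excursion containing $r$, of length in $(\ell/4,\ell/2]$ with $\ell$ dyadic, lies in the interval $J$ of length $\ell$ centered at $r$. By (3.5) and (3.7), its probability is at most $C_H\exp[-c(\ell/l_\parallel)^{p\sigma}]$, and $p\sigma=1-2H$. Its height is at most $C\xi_J^{1/2}\ell^\zeta$. Sum over $\ell$, using the Cauchy–Schwarz inequality for the height. ∎

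From now on, $u_c<u\le u_c+1$ unless stated otherwise.

### C. The transition is continuous

We show that a fixed fraction of the contacts is lost at every scale below $l_\parallel$. The argument is of Imry–Ma type, in the spirit of Ref. [13].

Let $N_B$ be the largest size of an optimal subset of the block $B$. It depends only on the disorder in $B$, and it is subadditive under subdivision. A ground state has at most $N_B$ contacts in $B$, so

$$F'(u-)\le\mathbb EN_B/|B|.$$

Write $N^{(k)}$ for $N_B$ when $|B|=a^k$. Put $\kappa=\exp(-C\sigma^{-p})\le1/2$, with $C$ large, and $m_k=[a(1-\kappa)]^k$. We claim that

$$\mathbb EN^{(k)}\le m_k,\qquad \|N^{(k)}\|_2\le4m_k\qquad(a^k\le l_\parallel).$$

This holds for $k=0$. Assume it for $k$, and divide a block of length $a^{k+1}\le l_\parallel$ into $B_1,\dots,B_a$. By independence,
$$\|N^{(k+1)}\|_2\le am_k+4\sqrt a\,m_k\le4m_{k+1}.$$
If $\mathbb EN^{(k)}\le m_k/2$, the bound on the mean follows from subadditivity.

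Otherwise the Paley–Zygmund inequality gives $\mathbb P(N^{(k)}\ge m_k/4)\ge2^{-8}$. Let $\mathcal D'$ be the event that $N_{B_i}\ge m_k/4$ for $i=1$, $a/2+1$ and $a$. It has probability at least $2^{-24}$, and the shift of Lemma 2 does not affect it. Lemma 2, (3.2) and (3.5) therefore give $\mathbb P(\mathcal D\cap\mathcal D')\ge4a\kappa$.

On $\mathcal D$, no optimal set meets all three of these blocks. Thus

$$\mathbb EN^{(k+1)}\le am_k-\tfrac14m_k\,\mathbb P(\mathcal D\cap\mathcal D')\le m_{k+1},$$

and the claim follows.

Taking the largest admissible $k$, we obtain

$$F'(u-)\le2\,l_\parallel^{-\kappa_1}=2F^{\kappa_1/\sigma},\qquad \kappa_1=\kappa/\ln a .$$

We may assume $\kappa_1\le\sigma/2$. Integration from $u_c$ gives the upper bound in (i), with exponent $(1-\kappa_1/\sigma)^{-1}>1$. Since $0\le p-3/2\le\sigma$, we have $\sigma^{-3/2}\le\sigma^{-p}\le C\sigma^{-3/2}$. This gives the value of $\beta_1$ in (iii).

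### D. The transition is of finite order

Convexity alone gives only $F'\ge F/u$. To gain a power, we need the fact that returning to the pin costs energy at every scale. Let

$$W(\tau)=\sum_{B:\,B\cap\tau\neq\emptyset}|B|^\theta,$$

where the sum runs over blocks of all lengths in $(0,n]$. Appendix B proves the following Hardy-type inequality.

**Lemma 3.** *There is $\lambda=\lambda(H,d_\perp)>0$ such that, for all dyadic $n$,*

$$\mathbb E\max_{\emptyset\ne\tau\subset(0,n]}[\lambda W(\tau)-D(\tau)]\le n^\theta .$$

For a block $B$, put $\Gamma_B=\max_{\emptyset\ne\tau\subset B}[u|\tau|-D(\tau)]$, and write $\Gamma$ for $\Gamma_{(0,n]}$. Then
$$\Gamma_B=u+\max_{s\le t\in B}[M(s,t)-X(s,t)].$$
By Lemma 1(b), $\mathbb E\Gamma/n\to F$ for every $u$. Since $W(\tau)\ge|\tau|$, Lemma 3 shows that $u_c\ge\lambda>0$.

Let $\tau$ attain $\Gamma$. Then $F'(u+)\ge\limsup_n\mathbb E|\tau|/n$. Let $k_i$ be the number of blocks of length $2^i$ that meet $\tau$, and set

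$$T_i=\frac1n\sum_{i'\ge i}2^{i'\theta}\,\mathbb Ek_{i'} .$$

Fix $i$ with $2^i\le l_\parallel$, and apply (3.3) with blocks of length $2^i$. The set $\tau'$ meets the same blocks of length at least $2^i$ as $\tau$ does. Lemma 3, applied to $\tau'$, gives

$$\mathbb E\Gamma+\lambda nT_i\le n^\theta+\mathbb E\sum_{|B|=2^i,\ B\cap\tau\ne\emptyset}\Gamma_B . \tag{3.8}$$

We bound the last sum as for greedy lattice animals [14]. The variables $2^{-i\theta}\Gamma_B$ are independent. By Lemma 1(b) and (3.5), their exponential moments are at most $C_H$. The blocks of length at least $2^i$ that meet $\tau$ form a rooted binary tree, and there are at most $4^k$ such trees with $k$ vertices. A Chernoff bound and a union bound over trees show that the last expectation in (3.8) is at most

$$C_H2^{i\theta}\Big(1+\sum_{i'\ge i}\mathbb Ek_{i'}\Big).$$

For large $n$ and any $j\ge1$, (3.8) therefore yields

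$$\tfrac12F+\lambda T_i\le C_H(T_i-T_{i+j})+C_H2^{-j\theta}T_i .$$

Fix $j$ so that the last term is at most $\lambda T_i/2$. Enlarging $C_H$, we get

$$F+\lambda T_i\le C_H(T_i-T_{i+j})\qquad(2^i\le l_\parallel).$$

This inequality has three consequences:

- $T_{i+j}\le(1-\lambda/C_H)T_i$;
- $T_i\ge F/C_H$;
- $\lambda T_0\le C_H(T_0-T_j)\le C_H'\,\mathbb E|\tau|/n$, because $k_i\le|\tau|$.

Iterate the first up to the scale $l_\parallel$, and then use the other two. For some $\kappa_2\in(0,\sigma)$,

$$F'(u+)\ge c_HF\,l_\parallel^{\kappa_2}=c_HF^{1-\kappa_2/\sigma}.$$

Integration gives $F(u_c+\delta)\ge c_H\delta^{\sigma/\kappa_2}$. This completes the proof of (i). ∎

### E. Expansion about the random field limit

We first show that a strongly pinned polymer gains little from a new scale. Here $u\ge0$ is arbitrary.

Take a ground state on $[0,2n]$, and write $\xi=\xi_{[0,2n]}$. If $n$ is not a contact, cut the excursion containing it at $n$. By Lemma 1(b), this loses at most $3\xi(2n)^\theta$.

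Let $\varepsilon$ be a small negative power of 2. If $\xi<c\varepsilon g_{2n}$, then by (3.7) the excursion has length at most $\varepsilon n/2$. It then lies in the interval $J'$ of length $\varepsilon n$ centered at $n$, and the loss is at most $3\xi_{J'}(\varepsilon n)^\theta$. Consequently,

$$n^\sigma(w_{2n}-w_n)\le C\varepsilon^\theta+C\,\mathbb P(\xi\ge c\varepsilon g_{2n})^{1/2}.$$

Since $g_{2n}\ge g_n-C$, there is a constant $K$ such that the right side is at most $c_0/2$ whenever $g_n\ge K$.

For $n\ge a$, (3.4) and (3.6) now give

$$g_{2n}\le2^\sigma(g_n-c_0/2)\le g_n\qquad\text{if } K\le g_n\le c_0/(2\sigma).$$

If $g_n\le K$, then $g_{2n}\le2(K+C)\le c_0/(2\sigma)$ for small $\sigma$. The region $g\le c_0/(2\sigma)$ is therefore invariant. Once the flow enters it, $F=\lim n^{-\sigma}g_n=0$.

Using Lemma 1(a) for the finitely many $n<a$, we conclude that

$$u>u_c\quad\Longrightarrow\quad g_n\ge c/\sigma\ \text{ for all dyadic } n. \tag{3.9}$$

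Since $g_1=u$, this proves $u_c\ge c/\sigma$.

It remains to count contacts for $u_c<u\le u_c+1$. Call a block $B$ of length $\ell=16^k$, $k\ge1$, *bad* if there are $s<t$ with

$$\ell/16<t-s\le\ell,\qquad (s,t)\cap B\ne\emptyset,\qquad M(s,t)=X(s,t)+u .$$

This event depends only on the disorder in $B$ and its two neighbors. By (3.7), its probability is at most $q_k=C\exp(-c\,g_{4\ell}^{\,p})$. By (3.9), $q_k\le\exp(-c\sigma^{-3/2})$.

Define $\tilde N_B=1$ for single sites. For longer blocks, put

$$\tilde N_B=\mathbf 1_{\{B\text{ not bad}\}}\,\Sigma,\qquad \Sigma=\sum_{i=1}^{16}\tilde N_{B_i},$$

where the $B_i$ are the 16 subblocks of $B$. Each site counted by $\tilde N_{(0,n]}$ is a contact of every ground state on $[0,n]$, since an excursion over it would make one of its blocks bad.

Let $\mu_k$ be the mean of $\tilde N_B$ at level $k$. Assume inductively that its second moment is at most $2\mu_k^2$. The terms of $\Sigma$ are independent when their indices differ by at least 3. At the next level, therefore, $\mathbb E\Sigma^2\le\frac{21}{16}(16\mu_k)^2$. By Cauchy–Schwarz,

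$$\mu_{k+1}\ge16\mu_k\big(1-\sqrt{2q_{k+1}}\big).$$

For small $\sigma$, these two bounds also preserve the assumption on the second moment.

By (3.5), the levels with $16^k>l_\parallel$ contribute at most $C_H$ to $\sum_k\sqrt{q_k}$. It follows that

$$F'(u+)\ge\prod_{k\ge1}\big(1-\sqrt{2q_k}\big)\ge c_Hl_\parallel^{-\kappa_3}=c_HF^{\kappa_3/\sigma},\qquad \kappa_3=e^{-c\sigma^{-3/2}} .$$

Integration gives the lower bound in (i) with exponent $(1-\kappa_3/\sigma)^{-1}$. For small $\sigma$, this is at most $1+e^{-c\sigma^{-3/2}}$ after reducing $c$. This proves (iii). ∎

## IV. RELATED DEPINNING PROBLEMS

The theorem concerns ground states, a pin of zero width, and $H>0$. It does not cover positive temperature or short range disorder. For the latter, the bulk exponents above $1+1$ dimensions are themselves unknown. We have also not proved that the limit defining $\nu_\parallel$ exists, although (2.1) confines all its limit points.

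There is no conflict with the leading order result of Ref. [1]. In $1+1$ dimensions that expansion is taken about $\rho=1/4$, where the fixed point is at weak coupling. Equation (2.1) describes the opposite end, $\rho\to1$, where the fixed point moves to infinite coupling.

## APPENDIX A: ESTIMATES FOR THE DIRECTED POLYMER

We use the Borell–TIS inequality: the supremum of a Gaussian process with variances at most $V$ deviates from its mean by more than $x$ with probability at most $2e^{-x^2/2V}$. We also use that the maximum of $k$ variables of norm at most $A$ has norm at most $CA\ln2k$.

The first step adapts the combination of tilt symmetry and concentration used in Refs. [10,11,15]. We include it because we need uniformity in $H$ and in the endpoints.

### 1. Confinement and concentration

Let $n$ be dyadic. Let $\mathcal P$ be either the set of bridges on $[0,n]$, or the set of paths with $|\varphi_0|,|\varphi_n|\le n^\zeta$. Put $Y=\max_{\mathcal P}S$. Its mean is finite, because $\mathbb E\sup_x[\eta_r(x)-\varepsilon|x|^2]$ is bounded for each $\varepsilon>0$, uniformly in $H$.

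Let $\tilde\varphi$ be $\varphi$ minus the linear interpolation of its endpoints, and let $\Delta_I$ denote the increment over a block $I\subset(0,n]$. Define

$$\Lambda(\varphi)=\max_{I,e}\,(n/|I|)^\alpha\,e\cdot\Delta_I\tilde\varphi,$$

where $e$ runs over the signed coordinate vectors. Every interval is a disjoint union of blocks, at most two of each length. Hence

$$|\tilde\varphi_r-\tilde\varphi_{r'}|\le C\Lambda\,(|r-r'|/n)^\alpha. \tag{A1}$$

Fix $h\ge n^\zeta$, $I$ and $e$, and put $h_I=h(|I|/n)^\alpha$. Consider the paths with $\Lambda\le2h$ and $e\cdot\Delta_I\tilde\varphi\ge h_I$. Let $f$ be the bridge with
$$\nabla f=(h_I/|I|)(\mathbf 1_I-|I|/n)\,e.$$
For these paths, $\langle\nabla\varphi,\nabla f\rangle\ge h_I^2/|I|\ge\|\nabla f\|^2$. Applying (3.1) to $\varphi-f\in\mathcal P$ shows that their maximal score has mean at most

$$\mathbb EY-\frac{h^2}{2n}\Big(\frac n{|I|}\Big)^{1-2\alpha}.$$

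The variances are at most $Cnh^{2H}$. So this maximum exceeds $\mathbb EY-h^2/4n$ with probability at most
$$2\exp[-c(h/n^\zeta)^{2p}(n/|I|)^{2-4\alpha}].$$
Summing over $I$, $e$ and $h=2^i\mu n^\zeta$ gives, for $\mu\ge1$,

$$\mathbb P\big(\exists\varphi\in\mathcal P:\ \Lambda\ge\mu n^\zeta,\ S(\varphi)\ge\mathbb EY-\Lambda^2/16n\big)\le Ce^{-c\mu^{2p}}. \tag{A2}$$

Let $Y^\mu$ be the maximum restricted to $\Lambda\le\mu n^\zeta$. Its mean is at most $\mathbb EY$, and the relevant variances are at most $C\mu^{2H}n^{2\theta}$. Taking $\mu=\sqrt x$ gives
$$\mathbb P(Y>\mathbb EY+xn^\theta)\le Ce^{-cx^p}.$$
In particular, $\mathbb E|Y-\mathbb EY|\le Cn^\theta$.

By Markov's inequality and (A2), there is a constant $K$ such that $Y^K=Y\ge\mathbb EY-Cn^\theta$ with probability at least $1/2$. Concentration of $Y^K\le Y$ now yields

$$\mathbb EY\le\mathbb EY^K+Cn^\theta,\qquad \|Y-\mathbb EY\|_*\le Cn^\theta. \tag{A3}$$

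Together with (A2), this also gives

$$\Big\|\sup_{\varphi\in\mathcal P}\big[S(\varphi)-\mathbb EY+\Lambda^2/16n\big]_+\Big\|_*\le Cn^\theta. \tag{A4}$$

### 2. Growth of the mean

Let $\hat Y_n$ be $Y$ for the second choice of $\mathcal P$, and put $d_n=\mathbb E\hat Y_n-nv_n\ge0$. For dyadic $\ell$ and $R\ge\ell^\zeta$, define

$$U(\ell,R)=\max_{|x|,|y|\le R}\Big[X(0,x;\ell,y)+\frac{|y-x|^2}{2\ell}\Big]-\ell v_\ell .$$

Cover the ball of radius $R$ by $C(R/\ell^\zeta)^{d_\perp}$ balls of radius $\ell^\zeta$. For each pair of centers, apply (3.1) with the linear path $f$ joining them. The quantity $\|\nabla\varphi\|^2-|\varphi_\ell-\varphi_0|^2/\ell$ is unchanged by adding a linear path. Hence, for endpoints in that pair of balls, the bracket is at most a copy of $\hat Y_\ell$ plus $\sum_r\eta_r(f_r)+2\ell^\theta$. By (A3),

$$\|[U(\ell,R)-d_\ell]_+\|_*\le C\sqrt\ell\,R^H\ln(2R/\ell^\zeta). \tag{A5}$$

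Let $n=4m$. The paths entering $Y^K$ stay within a distance $R=Cn^\zeta$ of the pin. Put $Z=\max_{|x|,|y|\le R}X(m,x;3m,y)$. Cutting at $m$ and $3m$, and using (A3) and (A5), gives

$$\mathbb E\hat Y_n\le\mathbb EZ+2mv_m+2d_m+Cn^\theta .$$

The endpoints that attain $Z$ are independent of the disorder outside $(m,3m]$. Join them to $(0,0)$ and $(n,0)$, and use (3.1) with linear $f$. This gives

$$nv_n\ge\mathbb EZ+2mv_m-R^2/m .$$

Thus $d_n\le2d_{n/4}+Cn^\theta$. Since $\theta>1/2$ and $d_1,d_2\le C$, we get $d_n\le Cn^\theta$.

Finally, cut a bridge on $[0,2n]$ at $n$. By (A3) and (A5), $2nv_{2n}\le2nv_n+Cn^\theta$. This is Lemma 1(a) for $v$; the lower bound is superadditivity.

### 3. Uniformity in the endpoints

Take $J=[0,n]$. For a block $I$ of length $\ell$, write $X(I)$ for the maximal score of a bridge across it. By part (a),

$$X(I)\ge\ell v_n-C\ell^\theta\ln(2n/\ell)-|X(I)-\ell v_\ell| .$$

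Decompose $(s,t]$ into blocks, at most two of each length. Superadditivity gives $X(s,t)\ge(t-s)v_n-Z'$, where

$$Z'=2\sum_{\ell\le n}\Big[C\ell^\theta\ln(2n/\ell)+\max_{|I|=\ell}|X(I)-\ell v_\ell|\Big].$$

By (A3), $\|Z'\|_*\le Cn^\theta$. The matching upper bound follows from $X(s,t)\le X(0,n)-X(0,s)-X(t,n)$. This proves (b) for $X$.

For (c), extend $\varphi$ to $[0,n]$ by maximizing bridges on $[0,s]$ and $[t,n]$. By (b), the extension has score at least $nv_n-3\xi_Jn^\theta-D(\varphi)$. Now use (A4) and (A1), enlarging $\xi_J$.

### 4. The pinned polymer

Let $M^\mu$ be $M(0,n)$ restricted to paths within distance $\mu n^\zeta$ of the pin. By (c), $\mathbb P(M\ne M^\mu)\le Ce^{-c\mu^{2p}}$, uniformly in $u$.

The variable $M^\mu$ has Gaussian concentration on the scale $\mu^Hn^\theta$. For large $\mu$, the median of $M$ therefore lies within $C\mu^Hn^\theta$ of $\mathbb EM^\mu$. Taking $\mu=\sqrt x$ as above gives $\|M-\mathbb EM\|_*\le Cn^\theta$.

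Cutting the excursion over $n$ of a ground state on $[0,2n]$ loses at most $3\xi_{[0,2n]}(2n)^\theta$, by (b) for $X$. This gives (a) for $w$. The argument of the previous step then gives (b) for $M$, after enlarging $\xi_J$ once more. ∎

### 5. Proof of Lemma 2

Put $\mu^2=K(1+g_n)$ and $R=\mu n^\zeta$, and let $e$ be a unit vector. The constants $A$, $a$ and $K$ are chosen below, in that order. Define

$$\psi_r(x)=\frac{A\mu^2n^\theta}m\,\chi(x/R-3e),\qquad n/2-m<r\le n/2 .$$

Then $|\psi|^2_{\rm CM}\le CA^2a\mu^{2p}$. Write $M'$ for $M$ in the potential $\eta+\psi$.

Let $f$ be the piecewise linear bridge on $[m,n-m]$ that equals $3Re$ on $[n/4,3n/4]$. Let $\varphi^0$ be a maximizing bridge on $[m,n-m]$ for $\eta^f$. For large $K$, the following hold with probability at least $1-2^{-25}$:

- $\xi_{[0,n]}\le\mu^2$, both for $\eta$ and for $\eta^f$;
- $\max|\varphi^0|\le R$;
- $|\sum_r\eta_r(f_r)|\le\mu^2n^\theta$.

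We work on this event. By (3.1),
$$S(\varphi^0+f)\ge(n-2m)v_n-C_1\mu^2n^\theta$$
for an absolute constant $C_1$. This path also collects the full reward $A\mu^2n^\theta$ from $\psi$. Take $A=C_1+5$, and extend the path to $[s,t]$ by maximizing bridges. Lemma 1(b) gives

$$M'(s,t)\ge(t-s)v_n+3\mu^2n^\theta\ge M(s,t)+n^\theta. \tag{A6}$$

In particular, $M'(0,n)\ge nw_n+n^\theta$. Also, every shifted ground state on $[0,n]$ must meet the support of $\psi$, which lies at distance at least $R$ from the pin.

Now let $r\in[n/2,n/2+m]$. Clearly $M'(r,t)=M(r,t)$. A bridge on $[s,r]$ that meets the support of $\psi$ has an excursion that falls from height at least $R$ to 0 within time $2m$. By Lemma 1(c), the deficit of this excursion is at least $(ca^{2\alpha}-1)\mu^2n^\theta$. For large $a$ this exceeds the whole reward, so $M'(s,r)=M(s,r)$.

Thus $M'(s,r)+M'(r,t)\le M(s,t)$, and (A6) finishes the proof. ∎

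## APPENDIX B: THE COST OF RETURNING TO THE PIN

Constants here may depend on $H$. Since $\alpha>1-\theta$, we can fix $\omega\in(1-\alpha,\theta)$. Fix also $q\ge2$ with $\omega+(1-\omega)/q<\theta$.

For dyadic $k$, $b$ and $m$, with $2\le k\le b$, put $n=bm$. Call blocks of length $n/k$ *coarse*, and blocks of length $m$ *fine*.

The next lemma limits the visits of nearly optimal paths to the pin. Bounds of this kind were obtained in Ref. [7] for a solvable model. Our proof instead compares displaced paths by a perturbation of the disorder, an idea used for the midpoint problem in Ref. [16].

**Lemma 4.** *There is an integer $j$ such that, for every $k$, all sufficiently large $b$, and all $m$, the following holds outside an event of probability at most $b^{-q}$. Every $\tau\subset(0,n]$ with $D(\tau)\le m^\theta$ is covered by at most $2j+2$ coarse blocks and at most $kb^\omega$ fine blocks.*

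In the proof, "negligible" means of probability smaller than every power of $b$, uniformly in $m$.

### 1. Moving the endpoints to a grid

Take the grid of mesh $\ell_0=\max(1,n/b^{12})$. Given $s<t$ in $[0,n]$ with $t-s\ge n/k$, let $s_0\le s$ and $t_0\ge t$ be the nearest grid points. We claim that, outside a negligible event, all such pairs satisfy

$$X(s_0,t_0)\le X(s_0,s)+X(s,t)+X(t,t_0)+m^\theta. \tag{B1}$$

There is nothing to prove if $\ell_0=1$. Otherwise fix $s_0$ and $t_0$, and put $L=n/b^4$ and $R=bn^\zeta$. Let $(z,z')$ attain

$$V=\max_{|z|,|z'|\le R}\Big[X(s_0+L,z;t_0-L,z')-\frac{|z|^2+|z'|^2}{2L}\Big].$$

By Lemma 1(c), outside a negligible event the maximizing bridge on $[s_0,t_0]$ stays within distance $R$. Then
$$X(s_0,t_0)\le V+2Lv_L+U_1+U_2,$$
where $U_1$ and $U_2$ are copies of $U(L,R)$.

To bound $X(s,t)$ from below, force the path through the four points

$$(s_0+\ell_0,0),\quad(s_0+L,z),\quad(t_0-L,z'),\quad(t_0-\ell_0,0).$$

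The pair $(z,z')$ is independent of the disorder in the two outer intervals of length $L$. We may therefore condition on it and apply (3.1) with linear $f$, followed by Lemma 1(b). Uniformly in $s$ and $t$,

$$X(s_0,s)+X(s,t)+X(t,t_0)\ge V+2Lv_L-2R^2\ell_0/L^2-Z,$$

with $\|Z\|_*\le C\sqrt LR^H$.

We have $R^2\ell_0/L^2=b^{-2}n^\theta$ and $\sqrt LR^H\le b^{-3/2}n^\theta$, whereas $m^\theta\ge n^\theta/b$. So (A5), and a union bound over the $Cb^{24}$ pairs of grid points, prove (B1).

### 2. The probability of hitting given targets

Fix $\varepsilon>0$ and $\gamma<1$ such that $\alpha'=\gamma(\alpha-2\varepsilon)>1-\omega$. Put $\mu=b^\varepsilon$ and $h=\mu n^\zeta b^{-\alpha}$.

A *configuration* consists of two grid points $s_0<t_0$ and $j$ fine blocks $I_1,\dots,I_j$ between them, with all these objects at mutual distances at least $n/k$. It is *realized* if some bridge on $[s_0,t_0]$ satisfies

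$$D(\varphi)\le2m^\theta,\qquad \max|\varphi|\le\mu n^\zeta,\qquad |\varphi|\le h\ \text{ on every } I_i .$$

We show that each configuration is realized with probability at most $C_{k,j}\,b^{-\alpha'j}$.

Put $R=2\mu n^\zeta$ and fix a unit vector $e$. Consider tuples $y=(y_1,\dots,y_j)$ with $y_i\in5h\mathbb Z\,e$ and $|y_i|\le n^\zeta/\mu$. Among the bridges on $[s_0,t_0]$ that stay within distance $R$, consider those of maximal score. Let $\mathcal B_y$ be the event that each of them spends more than half of every $I_i$ within distance $2h$ of $y_i$.

These events are disjoint. Hence one can choose $y$ with

$$\mathbb P(\mathcal B_y)\le(b^{\alpha-2\varepsilon}/5)^{-j}.$$

Take a smooth bridge $f$ that equals $y_i$ on $I_i$, with $|f|\le n^\zeta/\mu$ and with second differences $|\Delta f|\le Ck^2n^{\zeta-2}/\mu$. For $s_0<r<t_0$, define

$$\psi_r(x)=-(\Delta f_r\cdot x)\,\chi(x/R)+6m^{\theta-1}\sum_i\mathbf 1_{I_i}(r)\,\chi\Big(\frac{x-y_i}h\Big).$$

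The first term has squared Cameron–Martin norm at most $Ck^4n^{2\zeta-3}\mu^{-2}R^{2-2H}\le Ck^4$. The second has squared norm at most $Cjm^{2\theta-1}h^{-2H}\le Cj$, because $h\ge m^\zeta$.

Consider the potential $\eta'=\eta^{-f}+\psi$. By (3.1) and summation by parts, the first term of $\psi$ cancels the elastic cross term. So for any bridge $\varphi'$ within distance $R$, its score in $\eta'$ equals $S(\varphi'-f;\eta)$, plus a constant, plus the reward from the second term of $\psi$.

If $\varphi$ realizes the configuration, then $\varphi+f$ is admissible and collects the full reward $6jm^\theta$. Every maximizer for $\eta'$ must then collect at least $(6j-2)m^\theta$. It therefore collects at least $4m^\theta$ on each $I_i$, which implies $\eta'\in\mathcal B_y$. The asserted bound follows from (3.2).

### 3. Proof of Lemma 4

Call a coarse block *heavy* if $\tau$ meets more than $b^\omega$ of its fine blocks. If at most $2j+2$ coarse blocks are heavy, we have the required cover.

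Otherwise, choose the 3rd, 5th, …, $(2j+1)$th heavy blocks from the left. Join the points of $\tau$, together with the two enclosing grid points, by maximizing bridges. By (B1), the resulting bridge has deficit at most $2m^\theta$.

Outside the negligible event $\xi_{[0,n]}>\mu$, Lemma 1(c) bounds this bridge by $\mu n^\zeta$ everywhere, and by $h$ on each fine block that meets $\tau$. So at least $b^{\omega j}$ configurations are realized.

There are at most $Cb^{24+j}$ configurations in all. By Markov's inequality, the probability that so many are realized is at most

$$C_{k,j}\,b^{24-(\alpha'+\omega-1)j}.$$

Choose $j$ so that the exponent is less than $-q$. This choice does not depend on $k$. ∎

### 4. Proof of Lemma 3

For a block $B$, let $G_B\ge0$ be the maximum of $\lambda W(\tau)-D(\tau)$ over nonempty $\tau\subset B$, with $W$ restricted to blocks inside $B$. These variables are independent for disjoint blocks. Put

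$$\Phi(\ell)=\|G_{(0,\ell]}\|_q/(\lambda\ell^\theta),\qquad \lambda=1/(3b^2),$$

with $k$ and $b$ to be chosen. We prove by induction that $\Phi\le2b$, which implies the lemma. The bound is immediate for $\ell<b$, since there are fewer than $2\ell$ blocks.

Let $n=bm$. Suppose that $\tau$ is covered by disjoint blocks $I$ of length at least $m$. By (3.3), and because fewer than $b$ blocks are longer than $m$,

$$\lambda W(\tau)-D(\tau)\le\sum_IG_I+\lambda bn^\theta-D(\tau'). \tag{B2}$$

Let $\Sigma$ be the sum of $G_I$ over all fine blocks. The inductive hypothesis gives $\mathbb E\Sigma+\lambda bn^\theta\le m^\theta$. Form $\tau'$ from the fine blocks, and distinguish three cases.

- If $D(\tau')>m^\theta$, then (B2) is at most $|\Sigma-\mathbb E\Sigma|$.
- On the exceptional event of Lemma 4, (B2) is at most $|\Sigma-\mathbb E\Sigma|+\mathbb E\Sigma+\lambda bn^\theta$.
- Otherwise Lemma 4 provides a cover of $\tau'$, and hence of $\tau$. Use (B2) with that cover, and apply Hölder's inequality separately to its coarse and fine blocks.

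The Marcinkiewicz–Zygmund inequality gives $\|\Sigma-\mathbb E\Sigma\|_q\le C_q\sqrt b\,\|G_{(0,m]}\|_q$. Adding the three contributions in $L^q$, we find

$$\Phi(n)\le b+(2j+2)k^{1/q-\theta}\,\Phi(n/k)+b^{-\theta}\big[C_q\sqrt b+1+kb^{\omega+(1-\omega)/q}\big]\Phi(m).$$

Recall that $\theta$ exceeds each of $1/2$, $1/q$ and $\omega+(1-\omega)/q$. Choose first $k$ and then $b$ so large that both coefficients are at most $1/4$. Then $\Phi(n)\le2b$. ∎

## REFERENCES

1. T. Hwa and T. Nattermann, Phys. Rev. B **51**, 455 (1995); cond-mat/9404031.
2. L.-H. Tang and I. F. Lyuksyutov, Phys. Rev. Lett. **71**, 2745 (1993).
3. L. Balents and M. Kardar, Europhys. Lett. **23**, 503 (1993); Phys. Rev. B **49**, 13030 (1994).
4. H. Kinzelbach and M. Lässig, *Depinning in a random medium*, cond-mat/9405088.
5. R. Lipowsky and M. E. Fisher, Phys. Rev. Lett. **56**, 472 (1986).
6. R. Basu, V. Sidoravicius and A. Sly, arXiv:1408.3464.
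7. S. Sarkar, A. Sly and L. Zhang, arXiv:2109.04563.
8. M. Kardar, Phys. Rev. Lett. **55**, 2235 (1985); G. Barraquand and P. Le Doussal, arXiv:2104.08234.
9. G. Giacomin and F. L. Toninelli, cond-mat/0510472.
10. B. Dembin, D. Elboim and R. Peled, arXiv:2504.10379.
11. F. Otto, M. Palmieri and C. Wagner, arXiv:2503.12471.
12. A. J. Bray and M. A. Moore, J. Phys. C **18**, L927 (1985).
13. M. Aizenman and R. Peled, Commun. Math. Phys. **372**, 865 (2019).
14. J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten, Ann. Appl. Probab. **3**, 1151 (1993).
15. B. Dembin, D. Elboim, D. Hadas and R. Peled, arXiv:2401.06768.
16. B. Dembin, D. Elboim and R. Peled, Geom. Funct. Anal. **34**, 733 (2024).
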